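\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\bvp}{\boldsymbol\varpi}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\def\endd{\hfill$\diamond$}

\begin{document}

\title{Prime trees and reality of trees in types $A$ and $B$}
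\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the prime simple modules for quantum affine algebras of types $A$ and $B$ whose $q$-factorization graph is a tree, and we find all tensor factorizations of the remaining trees. Moura and Silva had settled the case of three vertices in type $A$. We also decide, for every type, their conjecture that all trees are real: it holds precisely in types $A$ and $B$. These are also the only types in which the primality of every tree can be tested on its lines. The proofs rest on a $q$-character formula for pole orders of $R$-matrices, which we establish for arbitrary real modules.
\end{abstract}

\maketitle

\section{Introduction}

Moura and Silva attached in \cite{MS1} a directed graph, the $q$-factorization graph, to each simple finite-dimensional module for a quantum affine algebra. In \cite{MS2} they set the goal of deciding which trees come from prime modules, and reached it for trees with three vertices in type $A$ \cite[Theorem 2.4.6]{MS2}. They also found a non-prime tree with four vertices whose proper subtrees are prime, so the general answer does not follow from that case. Later work on prime factorization in this language \cite{BMS2} concerns totally ordered graphs.

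Our main result, Theorem \ref{t:main}, solves the problem for all trees in types $A$ and $B$. We draw each vertex as a vertical segment in $\mathbb R^3$, and we call an arrow \emph{screened} when the endpoints of certain segments satisfy two or three coordinatewise inequalities. A tree is prime if and only if none of its arrows is screened. The theorem also tells exactly which cuts of a tree give simple tensor products. It follows that a minimal non-prime tree is a line with at most $h$ vertices, where $h$ is the Coxeter number, and this bound is attained.

The connection with cluster algebras \cite{HL1} gives a special role to the real modules, those whose tensor square is simple. It was conjectured in \cite{MS2}, and proved there for type $A$, that every tree is real. See \cite{BMS1} for generalizations. Theorem \ref{t:types} shows that the conjecture is true in type $B$ and false in every type other than $A$ and $B$. The counterexamples have two vertices. Imaginary modules in those types are not new in themselves \cite{Lec,BC,LP}, and we make no claim of novelty for the individual modules; in particular, we expect the one of type $D_4$ to be Leclerc's. The same theorem shows that the reduction of primality to lines fails outside types $A$ and $B$. We do not classify the prime trees in those types.

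The main tool is Theorem \ref{t:pole}, which is valid in all types. Cao, Fujita, and Murakami \cite{CFM} bounded the pole order of a normalized $R$-matrix from below by a tropical evaluation of a $q$-character. They proved equality when either module corresponds to a cluster monomial (see also \cite{Sak}). We need equality for modules which we only know to be real. We obtain it without cluster algebras, from a diagonal entry of the $R$-matrix computed in \cite{FR,FM}. This also yields a $q$-character criterion for the reality of any simple module. Our coordinates in $\mathbb R^3$ were suggested by the quivers of \cite{HL2}, and Lemma \ref{l:chain} is a matching argument in the spirit of \cite{LM}.

Section \ref{s:main} fixes the notation, states the results, and gives examples. Section \ref{s:first} proves Theorem \ref{t:pole} and the negative part of Theorem \ref{t:types}. Section \ref{s:trees} treats types $A$ and $B$.

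\section{Basic Background and Main Results}\label{s:main}

A $\diamond$ closes an example or a statement to be proved later. A \qedsymbol\ closes a proof or a quoted result.

\subsection{Simple Modules and $\ell$-Weights}
Let $\g$ be a simple Lie algebra of rank $n$, with set of nodes $I$, Cartan matrix $(c_{ij})$, and coprime symmetrizing integers $d_i$. Let $U=U_q(\tilde\g)$ be its quantum loop algebra over an algebraically closed field of characteristic zero, with $q$ not a root of unity. We follow the conventions of \cite{MS1,MS2}. As usual, it suffices to consider spectral parameters $q^s$ with $s\in\Z$, and we record only $s$.

Let $\mathcal P^+$ be the free commutative monoid on the fundamental $\ell$-weights $\bom_{i,s}$, also written $i_s$. The simple module with Drinfeld polynomial $\bpi\in\mathcal P^+$ is $L(\bpi)$. The exponent of $\bom_{i,s}$ in an $\ell$-weight $\bmu$ is $\deg_{i,s}\bmu$. The simple $\ell$-roots
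\[
\bal_{i,s}=\bom_{i,s-d_i}\,\bom_{i,s+d_i}\prod_{j\ne i}\ \prod_{k=1}^{-c_{ji}}\bom_{j,s+c_{ji}+2k-1}^{-1}
\]
freely generate a commutative monoid $\mathcal Q^+$. We write $\bet[i,s]$ for the exponent of $\bal_{i,s}$ in $\bet\in\mathcal Q^+$. By \cite[Theorem 4.1]{FM}, the finite set
\[
D(\bpi)=\{\bpi\bmu^{-1}:\bmu\text{ is an $\ell$-weight of }L(\bpi)\}
\]
lies in $\mathcal Q^+$. It contains $\one$, and $D(\bpi\bpi')\subseteq D(\bpi)D(\bpi')$. Define a pairing $\mathcal P^+\times\mathcal Q^+\to\Z$, taking products to sums in each variable, by
\[
\pair{\bom_{i,s}}{\bet}=\bet[i,s-d_i]-\bet[i,s+d_i].
\]

Let $\bmu\mapsto\hat\bmu$ be the automorphism $\bom_{i,s}\mapsto\bom_{i,-s}$. It sends $\bal_{i,s}$ to $\bal_{i,-s}$, so
\begin{equation}\label{e:sign}
\pair{\hat\bpi}{\hat\bet}=-\pair{\bpi}{\bet}.
\end{equation}
The Cartan involution, composed with a diagram automorphism and a spectral shift, gives an exact autoequivalence which sends $L(\bpi)$ to $L(\hat\bpi)$, reverses tensor products, and inverts spectral shifts (see \cite[Section 3.2]{MS1}). We refer to it as \emph{duality}.

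Denote by $V_\zeta$ the spectral shift of a module $V$ by an indeterminate $\zeta$. The normalized $R$-matrix
\[
R_{\bpi,\bvp}(\zeta):L(\bvp)\otimes L(\bpi)_\zeta\longrightarrow L(\bpi)_\zeta\otimes L(\bvp)
\]
is the unique homomorphism, rational in $\zeta$, which matches the products of highest vectors. Let $o(\bpi,\bvp)\ge0$ be the order of its pole at $\zeta=1$. (In \cite{CFM} the arguments appear in the opposite order.)

\subsection{Factorization Graphs}
A Kirillov--Reshetikhin (KR) polynomial of color $i$ and weight $r$ is a string $\bom_{i,s}\bom_{i,s+2d_i}\cdots\bom_{i,s+2(r-1)d_i}$. Two strings are in special position if their union is a string properly containing both. Each $\bpi\in\mathcal P^+$ is uniquely a product of strings no two of which are in special position, its $q$-factors.

The graph $G(\bpi)$ has the multiset of $q$-factors as vertices. There is an arrow $\bom\to\bom'$ when $L(\bom)\otimes L(\bom')$ is reducible and highest-$\ell$-weight, and we use this notation for any two KR polynomials. KR modules are real, and there is no arrow $\bom\to\bom'$ if and only if $L(\bom')\otimes L(\bom)$ is highest-$\ell$-weight \cite[Section 2.2]{MS2}.

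Subgraphs are always induced. A \emph{tree}, or a \emph{line}, is a graph $G(\bpi)$ whose underlying undirected graph is a tree, or a path. It is called prime or real if $L(\bpi)$ is. For a set $A$ of vertices, $\bpi_A$ denotes their product. By \cite[Proposition 3.3.4]{MS1}, any factorization of $L(\bpi)$ into two nontrivial modules has the form $L(\bpi_A)\otimes L(\bpi_B)$ for a \emph{cut} $(A,B)$, that is, a partition of the vertices into two nonempty parts.

\subsection{Trees in Space}\label{ss:space}
In this subsection $\g$ is of type $A_n$ or $B_n$, where $B_2=C_2$ and the short node of $B_n$ is $n$. For $0<c<h$, use the following data.
\begin{itemize}
\item Type $A_n$: $h=n+1$, $\rho=1$, $i(c)=c$, and $Z_c=\Z$.
\item Type $B_n$: $h=2n$, $\rho=2$, $i(c)=\min\{c,h-c\}$, and $Z_c$ is $\Z$, $\frac12\Z$, or $\frac12+\Z$ according as $c<n$, $c=n$, or $c>n$.
\end{itemize}
Set
\[
\Lambda=\{(x,y,z):x,y\in\Z,\ 0<x-y<h,\ z\in Z_{x-y}\},\qquad \bt=(1,1,1).
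\]
The symbol $\le$ denotes the coordinatewise order. For $p=(x,y,z)\in\Lambda$, we call $z$ the height of $p$ and put $\bar p=(x,y)$. With $i=i(x-y)$ and $s=\rho(2z-x-y)$, define
\[
\bal_p=\bal_{i,s},\qquad \bom_p=\bom_{i,s-d_i},\qquad \bet[p]=\bet[i,s].
\]
Two points give the same pair $(i,s)$ if and only if they differ by an element of $\Z\bt$.

A \emph{segment} $v$ is a pair of points $v^-<v^+$ of $\Lambda$ with the same projection $\bar v$. It determines the KR polynomial $\bom_v=\prod_{v^-<p\le v^+}\bom_p$, which in turn determines $v$ up to translation by $\Z\bt$. We say $v$ \emph{rests on} $w$ if
\[
v^-\le w^+\qquad\text{and}\qquad v^-+\bt\not\le w^+.
\]
For any $v$ and $w$, exactly one translate of $v$ rests on $w$.

The $\bom_p$ make up a full parity class of fundamental $\ell$-weights, and there are no arrows between different classes. So, after a spectral shift, all vertices of a given tree have the form $\bom_v$. Since there are no cycles, we can choose the segments so that
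\begin{center}
\emph{$v$ rests on $w$ for every arrow $v\to w$.}
\end{center}
This choice is unique up to a common translation, and we identify the vertices with these segments.

In type $A$ the positions are read from the labels of \cite{MS2} as follows. Suppose $v$ and $w$ have colors $i,j$ and weights $r,r'$, and the arrow $v\to w$ has exponent $r+r'+|i-j|-2k$. Writing $k_+=\max\{k,0\}$, we have
\[
w^+-v^-=\big((j-i)_++(-k)_+,\ (i-j)_++(-k)_+,\ k_+\big),\qquad v^+-v^-=(0,0,r).
\]

\subsection{Statement of the Main Results}
In types $A$ and $B$, we say an arrow $u\to w$ of a tree is \emph{screened} if one of the following holds for some $k\ge1$.
\begin{itemize}
\item[(S)] There is a directed path $u\to a_1\to\cdots\to a_k$ with $a_1\ne w$ and $a_1^+\le w^+$, such that either
\begin{itemize}
\item[(1)] $a_k^-\le w^-$, or
\item[(2)] $a_k^-\le b^-$ and $u^+\le b^+$ for some arrow $b\to w$ with $b\ne u$.
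\end{itemize}
\item[(S$'$)] There is a directed path $b_k\to\cdots\to b_1\to w$ with $b_1\ne u$ and $u^-\le b_1^-$, such that either
\begin{itemize}
\item[(1)] $u^+\le b_k^+$, or
\item[(2)] $a^+\le b_k^+$ and $a^-\le w^-$ for some arrow $u\to a$ with $a\ne w$.
\end{itemize}
\end{itemize}
Suppose the arrow joins the two parts of a cut. It is \emph{screened in the cut} if the vertices $a,a_j$ can be taken in the part of $u$, and the vertices $b,b_j$ in the part of $w$.

\begin{thm}\label{t:main}
Let $\g$ be of type $A$ or $B$, and let $(A,B)$ be a cut of a tree $G$. Then $L(\bpi_A)\otimes L(\bpi_B)$ is simple if and only if every arrow joining the two parts is screened in the cut. In particular, $G$ is prime if and only if it has no screened arrow.\endd
\end{thm}

Thus a prime factorization is obtained by deleting one screened arrow and repeating the procedure in each of the two resulting trees. For three vertices, the theorem says that $w_1\leftarrow u\to w_2$ is not prime exactly when $w_1^+\le w_2^+$ and $w_1^-\le w_2^-$, up to exchanging the indices.

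\begin{cor}\label{c:lines}
In types $A$ and $B$, a tree is prime if and only if all its lines with at most $h$ vertices are prime.\endd
\end{cor}

\begin{thm}\label{t:types}
The following are equivalent for a simple Lie algebra $\g$.
\begin{itemize}
\item[(a)] $\g$ is of type $A$ or $B$.
\item[(b)] Every tree is real.
\item[(c)] Every tree all of whose lines are prime is prime.\endd
\end{itemize}
\end{thm}

Both theorems depend on the next one. The inequality in part (a) is due to \cite{CFM}. Recall that a module is \emph{thin} if its $\ell$-weight spaces are one-dimensional.

\begin{thm}\label{t:pole}
Let $\g$ be of any type and let $\bpi,\bvp\in\mathcal P^+$.
\begin{itemize}
\item[(a)] We have $o(\bpi,\bvp)\ge\max\{\pair\bpi\bet:\bet\in D(\bvp)\}$. Equality holds if $L(\bpi)$ is real or $L(\bvp)$ is thin.
\item[(b)] $L(\bpi)$ is real if and only if $\pair\bpi\bet<0$ for all $\bet\in D(\bpi)\setminus\{\one\}$ and $\pair{\hat\bpi}\bet\le0$ for all $\bet\in D(\hat\bpi)$.\endd
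\end{itemize}
\end{thm}

\subsection{Examples}
We write $(x,y;z^-,z^+)$ for the segment with endpoints $(x,y,z^\pm)$.

\begin{ex}
The non-prime tree of \cite[Example 2.5.1]{MS2} is $b_2\to b_1\to w\leftarrow u$, with
\[
u=(3,0;0,3),\quad w=(3,2;-1,1),\quad b_1=(3,1;1,2),\quad b_2=(3,0;2,3).
\]
The arrow $u\to w$ satisfies (S$'$)(1).

The alternatives (2) cannot be omitted. In type $A_3$, the graph of $(2_3)(1_6)(3_03_2)(2_32_5)$ is $a_1\leftarrow u\to w\leftarrow b$ with, up to a spectral shift,
\[
a_1=(2,0;-1,0),\quad u=(1,0;0,1),\quad w=(3,0;-2,0),\quad b=(2,0;-1,1).
\]
No arrow satisfies (S)(1) or (S$'$)(1), but $u\to w$ satisfies (S)(2). Hence $L(1_62_3)\otimes L(2_32_53_03_2)$ is simple.\endd
\end{ex}

\begin{ex}
The bound in Corollary \ref{c:lines} is sharp whenever $h\ge3$. Choose $z_0>\cdots>z_{h-1}$ with $z_{c-1},z_c\in Z_c$ and $z_{c-1}-z_c\ge h$. Let $z$ be the least element of $Z_{h-1}$ with $z\ge z_1$, and set
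\[
v_c=(c,0;z_c,z_{c-1})\quad(0<c<h),\qquad w=(h-1,0;z_{h-1},z).
\]
In Lemma \ref{l:arrow} below, only $-h<k\le0$ can occur for these segments. Comparing heights, we see that their graph is the line $w\leftarrow v_1\to v_2\to\cdots\to v_{h-1}$. The arrow $v_1\to w$ satisfies (S)(1), because $v_2^+\le w^+$ and $v_{h-1}^-=w^-$. A proper subtree with a screened arrow would contain $w,v_1,v_2$ and omit $v_{h-1}$, so $h>3$. But then $w^+\not\le v_2^+$, and $v_c^-\not\le w^-$ for $c<h-1$. So all proper subtrees are prime.\endd
\end{ex}

\section{Further Background and First Proofs}\label{s:first}

In this section $\g$ is arbitrary.

\subsection{A Diagonal Entry of the $R$-Matrix}
The leading coefficient of $R_{\bpi,\bvp}(\zeta)$ at $\zeta=1$ is a nonzero homomorphism. If $o(\bpi,\bvp)>0$, it kills the product of the highest vectors. So $o(\bpi,\bvp)=0$ whenever $L(\bvp)\otimes L(\bpi)$ is highest-$\ell$-weight, and in particular whenever it is simple. We also use the following known facts.

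\begin{prop}\label{p:known}\
\begin{itemize}
\item[(a)] \cite{KKKO} If $L(\bpi)$ or $L(\bvp)$ is real and $o(\bpi,\bvp)=o(\bvp,\bpi)=0$, then $L(\bpi)\otimes L(\bvp)$ is simple.
\item[(b)] \cite{KKKO}, \cite[Lemma 3.1.1]{MS2} If $M$ is simple and $f:X\to N\otimes M$ and $f':M\otimes N'\to Y$ are nonzero homomorphisms, then $(1_N\otimes f')(f\otimes1_{N'})\ne0$.
\item[(c)] \cite{H2} A tensor product of simple modules is simple if and only if the product of any two of its factors is simple.\qed
\end{itemize}
\end{prop}

For KR polynomials it follows that
\begin{equation}\label{e:arrow}
\bom\to\bom'\quad\Longleftrightarrow\quad o(\bom,\bom')>0.
\end{equation}

Let $M=L(\bvp)$ and $N=L(\bpi)$. Let $\xi$ be a highest vector of $N$, and let $\xi^*$ be the linear form with $\xi^*(\xi)=1$ which vanishes on the other weight spaces. For a linear map $f:M\otimes N\to N\otimes M$, define $f^\circ\in\operatorname{End}M$ by
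\[
f^\circ(m)=(\xi^*\otimes1)f(m\otimes\xi).
\]
Put $T_{\bpi}(\zeta)=R_{\bpi,\bvp}(\zeta)^\circ$. In the triangular factorization of the universal $R$-matrix \cite{Dam}, only the Cartan factor contributes to this entry, and one obtains the following.

\begin{prop}[{\cite[Sections 3.3 and 4.3]{FR}, \cite[Section 6]{FM}}]\label{p:T}
As operators on $M$, we have $T_{\bpi\bpi'}(\zeta)=T_{\bpi}(\zeta)T_{\bpi'}(\zeta)$. The operator $T_{\bpi}(\zeta)$ preserves the $\ell$-weight space of $\bvp\bet^{-1}$ and has a single eigenvalue on it. Up to a nonzero constant, this eigenvalue is
\[
\prod_{i,s,s'}\left(\frac{1-\zeta q^{s-s'+d_i}}{1-\zeta q^{s-s'-d_i}}\right)^{\bet[i,s']\,\deg_{i,s}\bpi}.
\]
In particular, its order of vanishing at $\zeta=1$ is $-\pair\bpi\bet$.\qed
\end{prop}

The next lemma shows that this one entry detects the whole pole.

\begin{lem}\label{l:compress}
If $f:M\otimes N\to N\otimes M$ is a nonzero homomorphism, then $f^\circ\ne0$. Consequently, $o(\bpi,\bvp)$ is the order of the pole of $T_{\bpi}(\zeta)$ at $\zeta=1$.
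\end{lem}

\begin{proof}
Let $U_{\ge0}$ and $U_{\le0}$ be the spans of the elements of $U$ of weight $\ge0$ and $\le0$, respectively. The standard coproduct estimates (see \cite{Dam}) give
\[
\Delta(x^+_{i,r})\in x^+_{i,r}\otimes1+U_{\le0}\otimes U,\qquad
\Delta(x^-_{i,r})\in1\otimes x^-_{i,r}+U\otimes U_{\ge0}.
\]
The second one and downward induction on the weights of $N$ show that
\[
M\otimes N=M\otimes\xi+\sum_{i,r}x^-_{i,r}(M\otimes N).
\]
Hence a nonzero vector $\theta$ of maximal weight in the image of $f$ lies in $f(M\otimes\xi)$. This vector is killed by all $x_{i,r}^+$. Choose $\lambda$ maximal such that $\theta$ has a nonzero component in $N_\lambda\otimes M$. By the first estimate, that component is killed by all $x^+_{i,r}\otimes1$. Since $N$ is simple, $\lambda$ is its highest weight. Thus $(\xi^*\otimes1)\theta\ne0$, and so $f^\circ\neq0$. For the last claim, take $f$ to be the leading coefficient of $R_{\bpi,\bvp}(\zeta)$.
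\end{proof}

We record three standard properties of pole orders.

\begin{lem}\label{l:o}\
\begin{itemize}
\item[(a)] $o(\bpi,\bvp)=o(\hat\bvp,\hat\bpi)$.
\item[(b)] $o(\bpi\bpi',\bvp)\le o(\bpi,\bvp)+o(\bpi',\bvp)$, and likewise in the second variable.
\item[(c)] If $L(\bpi)\otimes L(\bpi')$ is simple, then $o(\bpi\bpi',\bvp)=o(\bpi,\bvp)+o(\bpi',\bvp)$.
\end{itemize}
\end{lem}

\begin{proof}
Duality followed by a shift by $\zeta$ takes $R_{\bpi,\bvp}$ to $R_{\hat\bvp,\hat\bpi}$, which proves (a). Part (b) follows from Proposition \ref{p:T}, Lemma \ref{l:compress}, and (a). In (c) we have $R_{\bpi\bpi',\bvp}=(1\otimes R_{\bpi',\bvp})(R_{\bpi,\bvp}\otimes1)$. The composition of the leading coefficients is nonzero by Proposition \ref{p:known}(b).
\end{proof}

\subsection{Proof of Theorem \ref{t:pole}}
(a) Let $F$ be the maximum in the statement. The pole order of a matrix is at least that of each eigenvalue, and for a diagonal matrix it equals the largest of these. By Proposition \ref{p:T} and Lemma \ref{l:compress}, this gives the inequality and the thin case.

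Suppose $L(\bpi)$ is real. All its tensor powers are simple, so $o(\bpi^k,\bvp)=k\,o(\bpi,\bvp)$ by Lemma \ref{l:o}(c). On each $\ell$-weight space of $M=L(\bvp)$, write $T_{\bpi}(\zeta)=\lambda(\zeta)(1+X(\zeta))$ with $\lambda$ scalar and $X$ nilpotent. Then
\[
T_{\bpi^k}(\zeta)=\lambda(\zeta)^k\sum_{0\le j<\dim M}\binom kjX(\zeta)^j.
\]
Therefore $k\,o(\bpi,\bvp)\le kF+C$, with $C$ independent of $k$. Letting $k$ grow gives $o(\bpi,\bvp)\le F$.

(b) If $L(\bpi)$ is real, then $R_{\bpi,\bpi}$ is regular at $1$. Its value there is the identity, by Schur's lemma. Hence, on $L(\bpi)$,
\begin{equation}\label{e:proj}
T_{\bpi}(\zeta)\text{ is regular at }1\quad\text{and}\quad T_{\bpi}(1)m=\xi^*(m)\xi.
\end{equation}
So the eigenvalues attached to all $\bet\ne\one$ vanish at $\zeta=1$, which means that $\pair\bpi\bet<0$. The same applies to the real module $L(\hat\bpi)$.

Conversely, assume both families of inequalities hold. If $L(\bpi)^{\otimes2}$ is not simple, it has a simple factor $L(\bpi^2\bet^{-1})$ with $\bet\ne\one$. Then $\bet\in D(\bpi)D(\bpi)$, so $\pair\bpi\bet<0$. By duality $\hat\bet\in D(\hat\bpi)D(\hat\bpi)$, so $\pair{\hat\bpi}{\hat\bet}\le0$. This contradicts \eqref{e:sign}.\qed

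\subsection{Producing $\ell$-Weights}
To apply Theorem \ref{t:pole} we need elements of $D(\bpi)$. They come from the usual restriction to rank one, in the following form.

\begin{lem}\label{l:string}
Let $\bet\in D(\bpi)$ and $\bmu=\bpi\bet^{-1}$. Fix $i\in I$ and $s_0\in\Z$, and put $d=d_i$ and $s_j=s_0+2jd$. Suppose that, for some $l\ge1$,
\[
\bet[i,s_j]=0\quad\text{and}\quad\deg_{i,s_j-d}\bmu>\deg_{i,s_l-d}\bmu\qquad\text{for all }0\le j<l.
\]
Then $\bet\,\bal_{i,s_0}\cdots\bal_{i,s_{l-1}}\in D(\bpi)$.
\end{lem}

\begin{proof}
The $q$-character of $L(\bpi)$ is a sum of lifts of simple $q$-characters for the rank one subalgebra at $i$ (see \cite[Section 3]{FM} and \cite{H1}). Explicitly, each summand is attached to an $\ell$-weight $\bnu$ of $L(\bpi)$ whose $i$-part lies in $\mathcal P^+$, and its terms arise as follows. For each $q$-factor $\bom_{i,s^-+d}\bom_{i,s^-+3d}\cdots\bom_{i,s^+-d}$ of that $i$-part, choose $x\in\{s^-,s^-+2d,\dots,s^+\}$ and divide $\bnu$ by $\bal_{i,x+2d}\bal_{i,x+4d}\cdots\bal_{i,s^+}$.

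Write $\bmu$ in this way. Since $\bpi\bnu^{-1}\in\mathcal Q^+$, all the $\ell$-roots used divide $\bet$. A $q$-factor contributes $1$ to $\deg_{i,s-d}\bmu$ if $s\in\{s^-+2d,\dots,x\}$. It contributes $-1$ if it used $\bal_{i,s-2d}$, and $0$ otherwise. As $\bet[i,s_{l-1}]=0$, no contribution at $s=s_l$ is negative.

So, for each $j<l$, some $q$-factor contributes $1$ at $s_j$ and $0$ at $s_l$. It has $s^-<s_j$ and $x=s_{j'}$ with $j\le j'<l$. Changing its $x$ to $s_j-2d$ multiplies $\bet$ by $\bal_{i,s_j}\cdots\bal_{i,s_{j'}}$. Make this change for $j=0$, then for $j'+1$, and so on until $s_{l-1}$ is reached. The $q$-factors involved are distinct, because their original values of $x$ are.
\end{proof}

\subsection{Counterexamples Outside Types $A$ and $B$}\label{ss:counter}
Suppose $\g$ is not of type $A$ or $B$. We show that (b) and (c) of Theorem \ref{t:types} both fail. The Dynkin diagram contains $D_4$, $C_3$, or $G_2$. Number its nodes so that $2$ is the trivalent node of $D_4$, the nodes $1,2,3$ of $C_3$ are consecutive with $3$ long, and $1$ is the long node of $G_2$. Let $\bpi=\bom\bom'$ be as in the table.
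\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l|c|c}
&\bom&\bom'&\text{first strings}&\text{resulting $2$-part}&\text{last string}\\\hline
D_4&2_0&2_4&\bal_{2,1};\ \bal_{1,2};\ \bal_{3,2};\ \bal_{4,2}&2_2^2\,2_4&\bal_{2,3}\\
C_3&2_02_2&2_62_8&\bal_{2,1}\bal_{2,3};\ \bal_{1,4};\ \bal_{3,3};\ \bal_{3,5}&2_4^2\,2_6^2\,2_8&\bal_{2,5}\bal_{2,7}\\
G_2&2_02_2&2_82_{10}&\bal_{2,1}\bal_{2,3};\ \bal_{1,4};\ \bal_{1,6}&2_4\,2_6^2\,2_8^2\,2_{10}&\bal_{2,7}\bal_{2,9}
\end{array}
\]
Starting from $\one\in D(\bpi)$, Lemma \ref{l:string} applies to each of the first strings in turn. The $\ell$-weight obtained has the displayed $2$-part, so the lemma applies to the last string as well. The product $\bet$ of all the strings therefore lies in $D(\bpi)$, and
\[
\pair\bom\bet=-1,\qquad\pair{\bom'}\bet=1.
\]
Hence $1\le o(\bom',\bpi)\le o(\bom',\bom)$, and $G(\bpi)$ is the tree $\bom'\to\bom$. Since $\pair\bpi\bet=0$, it is not real, by Theorem \ref{t:pole}(b).

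Next, $G(\bom'\bom^{k+1})$ is a star with center $\bom'$ and $k+1$ leaves. Duality and a shift exchange $\bom$ and $\bom'$, so $o(\bpi,\bom)=o(\bom',\bpi)\ge1$. Thus $L(\bpi)\otimes L(\bom)$ is reducible. So is $L(\bom')\otimes L(\bom^2)\cong L(\bom')\otimes L(\bom)^{\otimes2}$. It follows that all lines in the star are prime.

On the other hand, by \eqref{e:proj}, the operator $T_{\bom'}(\zeta)T_{\bom}(\zeta)^k$ on $L(\bom)$ is regular at $1$ for large $k$. Then $o(\bom'\bom^k,\bom)=0$ by Lemma \ref{l:compress}, and $o(\bom,\bom'\bom^k)=0$ by Lemma \ref{l:o}(b). So $L(\bom'\bom^k)\otimes L(\bom)$ is simple, and the star is not prime.

\section{Prime Trees}\label{s:trees}

From now on $\g$ is of type $A$ or $B$, and we use the notation of Section \ref{ss:space}. For finite $S\subseteq\Lambda$, put $\bal_S=\prod_{p\in S}\bal_p$. Then
\begin{equation}\label{e:count}
\bal_S[p]=\#\{k\in\Z:p+k\bt\in S\},\qquad\pair{\bom_v}\bet=\bet[v^-]-\bet[v^+].
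\end{equation}
Duality is realized by the order-reversing involution $(x,y,z)\mapsto(-y,-x,-z)$ of $\Lambda$. It exchanges the two ends of each segment, reverses the arrows, and exchanges (S) with (S$'$).

\subsection{Kirillov--Reshetikhin Modules}
For $p=(x,y,z)$ and $p'=(x',y',z')$ in $\Lambda$, write $p\preceq p'$ if $p\le p'$, $y'<x$, and $x'<y+h$. The last two conditions say that the rectangle $[\bar p,\bar p']$ lies in the strip $0<x-y<h$. In that case, $\le$ and $\preceq$ agree on all points lying over this rectangle. For a segment $w$, consider the finite set
\[
\Bx(w)=\{p\in\Lambda:p\preceq w^+,\ p\not\le w^-\}.
\]
A subset $S\subseteq\Bx(w)$ is an \emph{upper set} if $p\in S$ and $p\le p'\le w^+$, with $p'\in\Lambda$, imply $p'\in S$.

\begin{prop}[{\cite[Theorem 6.1]{MY}}]\label{p:KR}
The module $L(\bom_w)$ is thin, and $D(\bom_w)$ consists of the $\bal_S$ with $S$ an upper set of $\Bx(w)$.\qed
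\end{prop}

In \cite{MY} this is stated as a sum over tuples of non-overlapping paths, one for each fundamental factor of $\bom_w$. To translate, record a path by the lowering moves which produce it from the highest path, a move with factor $\bal_p^{-1}$ being the point $p$. In type $A$, and for the short node in type $B$, the path of a factor $\bom_p$ becomes an upper set of the horizontal layer of $\Bx(w)$ through $p$. For a long node in type $B$, the two halves of the path give upper sets of that layer and of the next one below it. The condition joining the two halves, together with the non-overlapping condition, says that $S$ is closed under moving up vertically within $\Bx(w)$.

\begin{lem}\label{l:arrow}
For segments $v$ and $w$, we have $\bom_v\to\bom_w$ if and only if there is $k\in\Z$ such that
\begin{equation}\label{e:over}
v^-+k\bt\preceq w^+,\qquad v^-+k\bt\not\le w^-,\qquad v^++k\bt\not\le w^+.
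\end{equation}
If $\bom_v\to\bom_w$ and $v$ rests on $w$, then \eqref{e:over} holds with $k=0$.
\end{lem}

\begin{proof}
By \eqref{e:arrow} and Theorem \ref{t:pole}(a), there is an arrow exactly when $\pair{\bom_v}{\bal_S}>0$ for some upper set $S$ of $\Bx(w)$. If no $k$ satisfies \eqref{e:over}, then $v^-+k\bt\in S$ implies $v^++k\bt\in S$. So there is no arrow, by \eqref{e:count}.

If $k$ satisfies \eqref{e:over} and $v^-+(k+1)\bt\le w^+$, then $k+1$ satisfies it too. So \eqref{e:over} holds for the translate of $v$ which rests on $w$, and we may assume this is $v$. The upper set $\{p\in\Lambda:v^-\le p\le w^+\}$ contains $v^-$. It contains no $v^++k\bt$, since projecting would force $k\ge0$, and then $v^+\le w^+$. Hence there is an arrow.
\end{proof}

We use the lemma in two forms. First, if there is no arrow $v\to w$ (for instance if $v=w$), then
\begin{equation}\label{e:NA}
v^-+k\bt\preceq w^+\quad\Longrightarrow\quad v^++k\bt\le w^+\ \text{ or }\ v^-+k\bt\le w^-.
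\end{equation}
Second, for an arrow $v\to w$ of a tree, the heights $z_v^\pm,z_w^\pm$ of the endpoints satisfy
\begin{equation}\label{e:rest}
v^-\preceq w^+,\qquad z_w^-<z_v^-\le z_w^+<z_v^+.
\end{equation}
So, along a directed path, projections increase and heights decrease. Moreover $\bar v\ne\bar w$, because $q$-factors are not in special position.

\begin{lem}\label{l:chain}
Let $w,a_0,\dots,a_k$ be segments such that $a_0$ rests on $w$. Suppose that, for $1\le j\le k$, there is no arrow $a_j\to w$ and $a_{j-1}^-\le a_j^+\le w^+$. Let $S$ be an upper set of $\Bx(w)$ containing no $a_k^-+l\bt$ with $l\le0$. Then $\pair{\bom_{a_0}\cdots\bom_{a_k}}{\bal_S}\le0$.
\end{lem}

\begin{proof}
Let $X^\pm=\{(j,l):a_j^\pm+l\bt\in S\}$. By \eqref{e:count}, it suffices to inject $X^-$ into $X^+$. Let $(j,l)\in X^-$. If $l\le0$, then $j<k$ and $a_j^-+l\bt\le a_{j+1}^++l\bt\le w^+$, so $(j+1,l)\in X^+$. If $l>0$, then $j\ne0$ because $a_0$ rests on $w$, and $(j,l)\in X^+$ by \eqref{e:NA}. This assignment is injective.
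\end{proof}

\subsection{Reality of Trees}\label{ss:real}
For any arrow $v\to w$, we have
\begin{equation}\label{e:edge}
o(\bom_v\bom_w,\bom_w)=0\qquad\text{and}\qquad o(\bom_v,\bom_v\bom_w)=0.
\end{equation}
The first equality follows from Lemma \ref{l:chain}, with $a_0=v$ and $a_1=w$, and the thin case of Theorem \ref{t:pole}(a). The second is the first one applied to the dual arrow.

We prove that a tree $G(\bpi)$ is real by induction on the number of vertices, the case of one vertex being known. Let $v$ be a leaf and $w$ its neighbor. By duality we may assume $v\to w$. Write $\bpi=\bom_v\bpi'$, where $L(\bpi')$ is real by induction. From \eqref{e:arrow}, \eqref{e:edge}, and Lemma \ref{l:o}(b) we get
\[
o(\bom_v,\bpi)=0,\qquad o(\bpi',\bom_v)=0,\qquad o(\bpi',\bpi')=0.
\]
Therefore $o(\hat\bpi,\hat\bpi)=o(\bpi,\bpi)=0$, which gives the second condition of Theorem \ref{t:pole}(b).

For the first condition, write $\bet\in D(\bpi)\setminus\{\one\}$ as $\bet_1\bet'$, with $\bet_1\in D(\bom_v)$ and $\bet'\in D(\bpi')$. Both $\pair{\bom_v}\bet$ and $\pair{\bpi'}{\bet_1}$ are at most $0$. If $\bet'\ne\one$, then $\pair{\bpi'}{\bet'}<0$ because $L(\bpi')$ is real. If $\bet'=\one$, then $\pair{\bom_v}\bet<0$ because $L(\bom_v)$ is real. In both cases $\pair\bpi\bet<0$. Hence $L(\bpi)$ is real.

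\subsection{Screened Arrows}\label{ss:suff}
We now prove the ``if'' part of Theorem \ref{t:main}.

\begin{lem}\label{l:screened}
Let $u\to w$ be a screened arrow of a tree. Let $A\ni u$ and $B\ni w$ be the components left after deleting it. Then $o(\bpi_A,\bpi_B)=0$.
\end{lem}

\begin{proof}
By duality, assume (S) holds. Put $a_0=u$ and $\bpi_0=\bom_{a_0}\cdots\bom_{a_k}$. The only arrow from $A$ to $B$ is $u\to w$. By Lemma \ref{l:o}(b), it is thus enough to show that $o(\bpi_0,\bom_w)=0$ in case (1), and that $o(\bpi_0,\bom_w\bom_b)=0$ in case (2).

In both cases $\bar a_k\le\bar w$. Together with $a_1^+\le w^+$ and \eqref{e:rest}, this gives $a_j^+\le w^+$ for all $j\ge1$. So the segments satisfy the hypotheses of Lemma \ref{l:chain}. In case (1), no $a_k^-+l\bt$ with $l\le0$ lies in $\Bx(w)$. Then that lemma and Theorem \ref{t:pole}(a) finish the proof.

Consider case (2). We may assume $a_j^-\not\le w^-$ for all $j\ge1$, since otherwise case (1) applies to an initial piece of the path. We claim that
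\begin{equation}\label{e:nott}
a_j^-+\bt\not\le w^+\qquad(0\le j\le k).
\end{equation}
This holds for $j=0$. If it failed for some $j\ge1$, then \eqref{e:NA} and our assumption would give $a_j^++\bt\le w^+$. So it would fail for $j-1$, and the claim follows by induction.

Put $\bvp=\bom_w\bom_b$. Choose a segment $v$ with $v^+=b^+$ and with $v^-$ so low that $\bet[v^-]=0$ for all $\bet$ in $D(\bvp)$ and in the sets $D(\bom_{a_j})$. By \eqref{e:count}, there is no arrow $v\to a_j$.

There is no arrow $a_j\to v$ either. Otherwise, for some $l$, we would have $a_j^-+l\bt\preceq b^+$ and $a_j^++l\bt\not\le b^+$. The inequalities in (2) and \eqref{e:rest} give $a_j^+\le b^+$, so $l\ge1$. As there is no arrow $a_j\to b$, \eqref{e:NA} yields $a_j^-+l\bt\le b^-\le w^+$. This contradicts \eqref{e:nott}.

The module $L(\bpi_0)$ is real by Section \ref{ss:real}. By Proposition \ref{p:known}, $L(\bpi_0)\otimes L(\bom_v)^{\otimes m}$ is therefore simple and real for all $m$. Lemma \ref{l:o}(c) and Theorem \ref{t:pole}(a) give
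\[
o(\bpi_0,\bvp)\le o(\bpi_0\bom_v^m,\bvp)=\max_{\bet\in D(\bvp)}\big(\pair{\bpi_0}\bet-m\,\bet[b^+]\big).
\]
Taking $m$ large, we are reduced to showing that $\pair{\bpi_0}\bet\le0$ when $\bet\in D(\bvp)$ and $\bet[b^+]=0$.

Every nonempty upper set of $\Bx(b)$ contains $b^+$. So such an $\bet$ equals $\bal_S$ for an upper set $S$ of $\Bx(w)$. By \eqref{e:edge} we have $o(\bom_b,\bvp)=0$, whence $\bet[b^-]\le\bet[b^+]=0$. Thus $S$ contains no translate of $b^-$. For $l\le0$ we have $a_k^-+l\bt\le b^-+l\bt\le w^+$, so $a_k^-+l\bt\notin S$. Lemma \ref{l:chain} now applies.
\end{proof}

Suppose every arrow joining the parts of a cut $(A,B)$ is screened in the cut. Let $A'$ and $B'$ be connected components of $A$ and $B$. At most one arrow joins them. If there is one, it is screened in the tree $A'\cup B'$. By Lemmas \ref{l:screened} and \ref{l:o}(b), $o(\bpi_{A'},\bpi_{B'})=o(\bpi_{B'},\bpi_{A'})=0$. Distinct components of the same part are joined by no arrow, so the same vanishing holds for them. All components are real. By Proposition \ref{p:known}, the tensor product of their modules is simple, and it is isomorphic to $L(\bpi_A)\otimes L(\bpi_B)$.

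\subsection{Unscreened Arrows}\label{ss:nec}
For the converse, let $(A,B)$ be a cut with an arrow $u\to w$ between its parts which is not screened in the cut. We may assume $u\in A$ and $w\in B$. We construct $S\subseteq\Lambda$ such that
\begin{equation}\label{e:goal}
\pair{\bpi_A}{\bal_S}>0\qquad\text{and}\qquad\bal_S\in D(\bpi_B).
\end{equation}
Then $o(\bpi_A,\bpi_B)>0$ by Theorem \ref{t:pole}(a), so the tensor product is reducible.

Let $A^\circ$ consist of $u$ and the vertices of all directed paths $u\to a_1\to\cdots\to a_k$ in $A$ with $a_1^+\le w^+$. Let $B^\circ$ consist of $w$ and the vertices of all directed paths $b_k\to\cdots\to b_1\to w$ in $B$ with $u^-\le b_1^-$. Both sets are connected, so $u\to w$ is the only arrow joining them. By \eqref{e:rest} and the failure of (S)(1) and (S$'$)(1),
\begin{equation}\label{e:uns}
a^-\not\le w^-\quad(a\in A^\circ),\qquad u^+\not\le b^+\quad(b\in B^\circ).
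\end{equation}
Define
\[
S=\{p\in\Lambda:a^-\le p\le b^+\text{ for some }a\in A^\circ\text{ and }b\in B^\circ\}.
\]
This set is finite and contains $u^-$. It is convex: a point of $\Lambda$ between two points of $S$ lies in $S$. It lies over the rectangle $[\bar u,\bar w]$, so $\le$ and $\preceq$ agree on it.

\begin{lem}\label{l:S}\
\begin{itemize}
\item[(a)] There are no $p,p'\in S$ with $p+\bt\le p'$.
\item[(b)] If $v\in A$ and $v^++k\bt\in S$, then $v\ne u$ and $v^-+k\bt\in S$.
\item[(c)] If $v\in B$ and $v^-+k\bt\in S$, then $v\ne w$ and $v^++k\bt\in S$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Otherwise $a^-+\bt\le b^+$ for some $a\in A^\circ$ and $b\in B^\circ$. Choose them at minimal distance in the tree. Since $u$ rests on $w$, we have $(a,b)\ne(u,w)$. By \eqref{e:NA}, either $a^++\bt\le b^+$ or $a^-+\bt\le b^-$. In the first case $a\ne u$, by \eqref{e:uns}. Its predecessor $a'\in A^\circ$ then satisfies $a'^-+\bt\le a^++\bt\le b^+$, contradicting minimality. The second case is dual.

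(b) Let $p=v^++k\bt$. Choose $a\in A^\circ$ and $b\in B^\circ$ with $a^-\le p\le b^+$ and with $a$ as close to $u$ as possible. Then $a^+\not\le p$. This follows from \eqref{e:uns} if $a=u$; otherwise $a^+\le p$ would let us replace $a$ by its predecessor. If $v=u$, then $\bar u\le\bar p$ forces $k\ge0$ and so $u^+\le b^+$, against \eqref{e:uns}. Thus $v\ne u$.

If there is no arrow $a\to v$, then \eqref{e:NA} gives $a^-\le v^-+k\bt$, and we are done. Suppose $a\to v$. As $a$ rests on $v$, we have $k\ge0$. Part (a), applied to $a^-$ and $p$, gives $k=0$. If $v\in A^\circ$, then $v^-\in S$ by definition.

In the remaining case $a=u$ and $v^+\not\le w^+$, so $b\ne w$. From $\bar u\le\bar v\le\bar w$ and \eqref{e:rest} we get $v^-\preceq w^+$. There is no arrow $v\to w$, so $v^-\le w^-$ by \eqref{e:NA}. Since also $v^+\le b^+$, condition (S$'$)(2) holds in the cut, with the arrow $u\to v$ and the path from $b$ to $w$. This is a contradiction.

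Part (c) is dual to (b).
\end{proof}

By (b) and \eqref{e:count}, $\pair{\bom_v}{\bal_S}\ge0$ for all $v\in A$, with strict inequality for $v=u$. This is the first half of \eqref{e:goal}.

For the second half, we express the $\ell$-roots in coordinates. Given $p=(x,y,z)\in\Lambda$, let $\sigma_1p$ and $\sigma_2p$ be the lowest points of $\Lambda$ which are $\ge p$ and lie over $(x+1,y)$ and $(x,y+1)$, respectively. They are omitted if that projection leaves the strip. Let $\sigma_3p$ be the point of $\Lambda$ immediately below $p+\bt$ on its vertical line.

These three points are $p+(1,0,0)$, $p+(0,1,0)$, and $p+(1,1,0)$, except in type $B$ with $x-y=n$. In that case $\sigma_3p$ is raised by $\frac12$. So is $\sigma_1p$ if $z\in\Z$, and so is $\sigma_2p$ if $z\notin\Z$. In all cases
\begin{equation}\label{e:sig}
p\le\sigma_jp\le\sigma_3p\qquad(j=1,2).
\end{equation}
By the definition of the simple $\ell$-roots,
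\begin{equation}\label{e:exp}
\text{the exponent of $\bom_p$ in $\bet^{-1}$ is}\quad\bet[\sigma_1p]+\bet[\sigma_2p]-\bet[\sigma_3p]-\bet[p].
\end{equation}
We also have
\begin{equation}\label{e:cover}
p\preceq p',\quad\bar p\ne\bar p'\quad\Longrightarrow\quad\sigma_1p\le p'\ \text{ or }\ \sigma_2p\le p'.
\end{equation}
This is clear unless we are in type $B$, $x-y=n$, and $p'=(x',y',z)$ has the same height as $p$. If then $z\in\Z$, we have $x'-y'\le n$, so $y'>y$ and $\sigma_2p\le p'$. The case $z\notin\Z$ is symmetric.

\begin{lem}
We have $\bal_S\in D(\bpi_B)$.
\end{lem}

\begin{proof}
Split $S$ into vertical columns, and list them so that $x+y$ is weakly decreasing. Let $C$ be a column, and let $S'$ be the union of the earlier ones. Assuming $\bal_{S'}\in D(\bpi_B)$, we show that $\bal_{S'}\bal_C\in D(\bpi_B)$.

By convexity, $C$ consists of consecutive points $p_0<\dots<p_{l-1}$ of a vertical line. Let $p_l\notin S$ be the next point of $\Lambda$ on that line. Lemma \ref{l:S}(a) gives $\bal_{S'}[p]=0$ for $p\in C$. Let $e(p)$ and $f(p)$ be the exponents of $\bom_p$ in $\bal_{S'}^{-1}$ and in $\bpi_B$. By Lemma \ref{l:string}, it suffices to prove
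\begin{equation}\label{e:ef}
e(p)+f(p)>e(p_l)+f(p_l)\qquad\text{for all }p\in C.
\end{equation}

For $p\in C\cup\{p_l\}$, compute $e(p)$ from \eqref{e:exp} and \eqref{e:count}. Consider the translates by $k\bt$ of $p$ and of the $\sigma_jp$. For $k\ge1$ they are $\ge p_0+\bt$, hence not in $S$ by Lemma \ref{l:S}(a). For $k\le-1$ they lie on the line of $C$ or have a smaller value of $x+y$, hence are not in $S'$. Also $p\notin S'$, and $\sigma_jp\in S'$ if and only if $\sigma_jp\in S$. If $\chi$ is the indicator function of $S$, we obtain
\[
e(p)=\chi(\sigma_1p)+\chi(\sigma_2p)-\chi(\sigma_3p).
\]
Convexity gives $e(p_l)=0$. If $p\in C$ and $\sigma_3p\in S$, then $p\preceq\sigma_3p$. So both $\sigma_1p$ and $\sigma_2p$ are defined, and they lie in $S$ by \eqref{e:sig}. Hence $e(p)\ge0$ for $p\in C$, with equality only if neither $\sigma_1p$ nor $\sigma_2p$ is in $S$.

Next, $f(p)$ counts the pairs $(v,k)\in B\times\Z$ with $v^-+k\bt<p\le v^++k\bt$. Suppose a pair is counted for $p_l$. Then $v^++k\bt\notin S$ by convexity, so $v^-+k\bt\notin S$ by Lemma \ref{l:S}(c). Thus $v^-+k\bt<p_0$, and the pair is counted for every $p\in C$. So $f(p)\ge f(p_l)$, which proves \eqref{e:ef} when $e(p)>0$.

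Finally, suppose $p\in C$ and $e(p)=0$. Choose $b\in B^\circ$ with $p\le b^+$, as close to $w$ as possible. Then $b^+\in S$, and \eqref{e:cover} and convexity force $b^+\in C$. Moreover $p\not\le b^-$. This follows from \eqref{e:uns} if $b=w$; otherwise $p\le b^-$ would let us replace $b$ by its successor. So $(b,0)$ is counted for $p$ and not for $p_l$. Hence $f(p)>f(p_l)$, and \eqref{e:ef} holds.
\end{proof}

\subsection{End of the Proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
The statement on cuts was proved in Sections \ref{ss:suff} and \ref{ss:nec}. Every cut of a tree is crossed by an arrow, so a tree without screened arrows is prime. Conversely, a screened arrow is screened in the cut obtained by deleting it, and that cut gives a factorization.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lines}]
An arrow which is screened in a subtree is screened in the whole tree. So all lines in a prime tree are prime.

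If the tree is not prime, then up to duality some arrow $u\to w$ satisfies (S). The vertices named there, together with $w$, form a non-prime line. It has $k+2$ vertices in case (1) and $k+3$ in case (2). The sum $x+y$ increases strictly along arrows. Since $u^-\preceq w^+$, its increase from $\bar u=(x,y)$ to $\bar w=(x',y')$ is
\[
(x'-y)-(x-y')\le h-2.
\]
In case (1) we have $\bar a_k\le\bar w$, so $k\le h-2$. In case (2) we have $\bar a_k\le\bar b<\bar w$, so $k\le h-3$. In both cases the line has at most $h$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:types}]
Statement (a) implies (b) by Section \ref{ss:real}, and it implies (c) by Corollary \ref{c:lines}. If (a) fails, then so do (b) and (c), by Section \ref{ss:counter}.
\end{proof}

\begin{thebibliography}{KKKO}

\bibitem[BC]{BC} M. Brito and V. Chari, \emph{Higher order Kirillov--Reshetikhin modules, imaginary modules and monoidal categorification for $U_q(A_n^{(1)})$}, arXiv:2207.11731.

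\bibitem[BMS1]{BMS1} M. Brito, A. Moura, and C. Silva, \emph{Reality determining subgraphs and strongly real modules}, arXiv:2406.06970.

\bibitem[BMS2]{BMS2} M. Brito, A. Moura, and C. Silva, \emph{Totally ordered pseudo $q$-factorization graphs and prime factorization}, arXiv:2410.01519.

\bibitem[CFM]{CFM} P. Cao, R. Fujita, and K. Murakami, \emph{Partial $F$-invariants and cluster categorifications}, arXiv:2609.08781.

\bibitem[Dam]{Dam} I. Damiani, \emph{La $R$-matrice pour les alg\`ebres quantiques de type affine non tordu}, Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998), 493--523.

\bibitem[FM]{FM} E. Frenkel and E. Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. \textbf{216} (2001), 23--57.

\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. \textbf{248} (1999), 163--205.

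\bibitem[H1]{H1} D. Hernandez, \emph{On minimal affinizations of representations of quantum groups}, Comm. Math. Phys. \textbf{276} (2007), 221--259.

\bibitem[H2]{H2} D. Hernandez, \emph{Simple tensor products}, Invent. Math. \textbf{181} (2010), 649--675.

\bibitem[HL1]{HL1} D. Hernandez and B. Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. \textbf{154} (2010), 265--341.

\bibitem[HL2]{HL2} D. Hernandez and B. Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc. \textbf{18} (2016), 1113--1159.

\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim, and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015), 377--396.

\bibitem[LM]{LM} E. Lapid and A. M\'inguez, \emph{On parabolic induction on inner forms of the general linear group over a non-archimedean local field}, Selecta Math. \textbf{22} (2016), 2347--2400.

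\bibitem[Lec]{Lec} B. Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups \textbf{8} (2003), 95--104.

\bibitem[LP]{LP} K.-H. Lee and E. Park, \emph{Imaginary elements and crystals for quantum groups}, arXiv:2610.32040.

\bibitem[MS1]{MS1} A. Moura and C. Silva, \emph{On the primality of totally ordered $q$-factorization graphs}, arXiv:2204.10439.

\bibitem[MS2]{MS2} A. Moura and C. Silva, \emph{Three-vertex prime graphs and reality of trees}, arXiv:2204.10442.

\bibitem[MY]{MY} E. Mukhin and C. A. S. Young, \emph{Path description of type $B$ $q$-characters}, Adv. Math. \textbf{231} (2012), 1119--1150.

\bibitem[Sak]{Sak} H. Sakamoto, \emph{Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.

\end{thebibliography}

\end{document}
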